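# On the multiple unicast rates guaranteed by connectivity levels in directed acyclic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which rates network coding can guarantee in a directed acyclic network with unit-capacity edges when only the number $k_i$ of edge-disjoint paths of each unicast session is known. For three unit-rate sessions, Huang and Ramamoorthy decided every connectivity level except $[1~2~4]$. We show that this level is feasible with a scalar linear code, which completes the classification. We also determine the exact guaranteed rate region for the levels $[k_1~k_2]$ and $[1~2~k]$. This gives the region for any number of sessions whose connectivities take at most two values or lie in $\{1,2,k\}$. In particular, with two sessions, running the first at its full rate $k_1$ costs the second at most $\lfloor 3k_1/2\rfloor$, and this is optimal. For three sessions with general rates no linear bound of this kind holds: the third session can lose $k_1k_2/64$.

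## I. Introduction

In a multiple unicast network each source $s_i$ sends an independent message to its own terminal $t_i$. The capacity region of a given network is very hard to find. The connectivity level $[k_1\dots k_n]$, where $k_i$ is the maximum flow from $s_i$ to $t_i$, is easy to compute. It is therefore useful to know which rates the connectivity level alone guarantees.

Huang and Ramamoorthy [1] studied this question for three unit-rate sessions. They proved that $[1~3~3]$, $[2~2~4]$ and $[1~2~5]$ are always feasible, gave infeasible instances at lower levels, and left $[1~2~4]$ open. In this work we settle that level and go on to arbitrary rates. Our achievability results use linear codes, while our converses hold for all codes.

*Main Contributions*

- Three sessions with $1\le k_1\le k_2\le k_3$ can always communicate at unit rate if and only if $k_2\ge2$ and $k_2+k_3\ge6$ (Theorem 12). This follows from the exact guaranteed region for $[1~2~k]$ (Theorem 11).
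- For two sessions with $k_1\le k_2$, put $s=\min(k_2-k_1,\lfloor k_1/2\rfloor)$. The guaranteed region consists exactly of the nonnegative pairs with
$$R_1\le k_1,\qquad R_1+R_2\le k_2,\qquad 2R_1+R_2\le k_1+k_2-s \tag{1}$$
(Theorem 8). Both exact regions extend to any number of sessions with repeated connectivities.
- For three sessions with general rates, the rate lost by the third session is not bounded by any constant multiple of $k_1+k_2$ (Theorem 5).

Section II reviews earlier work and Section III sets up the model. Section IV presents the infeasible instances and Section V the code constructions. Section VI lists what remains open.

## II. Background and Related Work

We use the algebraic framework of Koetter and Médard [2]. Linear codes do not achieve capacity in every network [3], and two unicast sessions are already as hard as any number [4]. For two sessions, the networks that support rates $(1,1)$ are characterized in [5], [6]. For three sessions, precoding and interference alignment are studied in [10], under algebraic conditions on the network.

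The closest results for general rates are those of Erez and Feder [7] and of [1]. The basic region of [7], obtained by nulling interference, is $R_1\le k_1$, $2R_1+R_2\le k_2$. It gives $R_2=k_2-2k_1$ when $R_1=k_1$. In [1] it is shown that $R_2=k_2-3k_1/2+1$ can be infeasible, and one unit is gained over [7] when $k_1=1$ and at level $[2~4]$. Theorem 8 closes the gap between the factors $3/2$ and $2$. Its converse uses copies of the $[2~3]$ network of [7], [1].

The regions in [8], [9] depend on further cut values or on ranks of transfer matrices. In particular, Xu et al. [9] find the capacity region of the linear deterministic interference channel produced by a random code. The two lemmas in our Appendix are zero-forcing arguments of the kind used in [7]–[9]. The new ingredient for two sessions is a rank inequality for networks that are unions of the sessions' paths (Lemma 7). We derive it from a min-max theorem of Iwata and Murota [11].

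For $[1~2~k]$ we borrow two ideas from [1]. One is that the last overlap of two paths is seen by both terminals (Claim 9). The other is to leave random coding in order to cancel one message inside the network.

## III. Preliminaries

The network $G$ is directed and acyclic. Each edge carries one symbol of a finite field $\mathbb F$ per unit time, and $\mathbb F$ may be taken as large as needed. The messages $X_1,\dots,X_n$ are independent and uniform. A rate vector is *achievable* if block codes, possibly nonlinear, approach it with vanishing error probability.

**Definition 1.** The *guaranteed region* $\mathcal R(k_1,\dots,k_n)$ is the set of rate vectors achievable in every network that has $k_i\ge1$ edge-disjoint $s_i-t_i$ paths for each $i$.

This region is convex by time sharing, and it grows with each $k_i$.

**Lemma 2.** Let $k_1\le k_2$. If $(R_1,\dots,R_n)\in\mathcal R(k_1,\dots,k_n)$, then $(R_1+R_2,R_3,\dots,R_n)\in\mathcal R(k_2,\dots,k_n)$. If $k_1=k_2$, the converse also holds.

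*Proof.* Take a network for sessions $2,\dots,n$. For $i=1,2$, join a new source to the old $s_2$, and the old $t_2$ to a new terminal, by $k_i$ parallel edges. A code for the new network gives the old session 2 the rate $R_1+R_2$. For the converse, let session $i\in\{1,2\}$ play the role of the merged session for a fraction $R_i/(R_1+R_2)$ of the time. ∎

**Definition 3.** Fix $k_i$ edge-disjoint paths for each session. The *overlap graph* $\Gamma$ has an *input* and an *output* vertex for each chosen path. It also has an *overlap vertex* for each edge of $G$ that lies on two or more chosen paths. Each chosen path becomes a *wire*: a directed path, with its own arcs, from its input through its overlap vertices to its output.

The graph $\Gamma$ is acyclic, and the wires of one session are vertex-disjoint. Conversely, any such system of wires comes from a network: replace each overlap vertex by a unit edge and attach the ends of the wires to the sources and terminals.

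A code on $\Gamma$ gives each arc a coefficient. The value at a vertex other than an input is the corresponding linear combination of the values at its predecessors. This is a scalar linear code on $G$. To *discard* an arc is to give it coefficient zero.

Let $M_{ij}$ be the transfer matrix from the inputs of session $j$ to the outputs of session $i$. The polynomial $\det M_{ii}$ is nonzero, as one sees by routing session $i$ alone. A choice of coefficients is *generic* if it avoids the zeros of the finitely many nonzero polynomials under discussion. Such a choice exists when $\mathbb F$ is large.

For an invertible $k\times k$ matrix $D$, define the *loss*
$$\ell(B,D,C)=\operatorname{rank}B+\operatorname{rank}C-\operatorname{rank}(BD^{-1}C).$$
Suppose that a session has transfer matrix $D$, causes interference $B$, and receives interference $C$. By Lemma 13 (see Appendix), it can send $k-\ell(B,D,C)$ symbols without disturbing the other sessions.

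## IV. Network Coding for Multiple Unicast Sessions - Infeasible Instances

We describe networks by their wires. Entropies are normalized so that an edge has capacity one, and we pass to a limit along a subsequence of codes. By Fano's inequality we may then assume that $H(X_i)=R_i$ and that each message has zero entropy given the signals at its terminal.

**Lemma 4.** For $k_1\le k_2$ there is a network with connectivity level $[k_1~k_2]$ in which every achievable pair satisfies (1).

*Proof.* The basic block has overlap vertices $e_1,\dots,e_4$. Its session 1 wires pass through $(e_1,e_2)$ and $(e_3,e_4)$. Its session 2 wires pass through $(e_1)$, $(e_2,e_3)$ and $(e_4)$. Take $s$ such blocks. Add $k_1-2s$ pairs of wires, one from each session, that share a single vertex. Finally add $k_2-k_1-s$ session 2 wires without overlaps.

Let $Z_j$ collect the signals on the copies of $e_j$, $W$ those on the shared vertices, and $V$ those on the remaining wires. Clearly $R_1\le k_1$.

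Terminal $t_2$ receives $(Z_1,Z_3,Z_4,W,V)$. It recovers $X_2$ and can then compute $Z_2$. It now has all the signals $(Z_2,Z_4,W)$ of $t_1$. Hence
$$R_1+R_2\le H(Z_1,Z_3,Z_4,W,V)\le k_2. \tag{2}$$

Let $J=(Z_3,Z_4,W)$. As $Z_3$ is a function of $(Z_2,X_1)$,
$$H(J|X_1)\le H(Z_2,Z_4,W|X_1)\le k_1-R_1 .$$
As $Z_4$ is a function of $(Z_3,X_2)$, we have $H(J|X_2)\le k_1-s$. Independence gives $I(J;X_2)\le H(J|X_1)$, so $H(J)\le2k_1-s-R_1$. Substituting this and $H(Z_1,V)\le k_2-k_1$ into the first inequality of (2) gives the last bound in (1). ∎

Theorem 8 will show that the rates $(k_1,k_2-3k_1/2)$ are always available to two sessions when $k_1$ is even and $k_2\ge 3k_1/2$. We next show that they can be very costly for a third session.

**Theorem 5.** Let $d\ge3$, $m=8d$ and $N=\binom md$. Put $k_1=m$ and $k_2=2N$, and let $k_3\ge2dN$. There is a network with connectivity level $[k_1~k_2~k_3]$ in which achievability of $(k_1,\,k_2-3k_1/2,\,R_3)$ implies
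$$R_3\le k_3-k_1k_2/64 .$$

*Proof.* Session 1 has wires $P_1,\dots,P_m$. Session 2 has wires $U_T$ and $V_T$ for each $d$-subset $T$ of $\{1,\dots,m\}$. For each of the $dN$ pairs $(i,T)$ with $i\in T$, session 3 has two wires:

- an *outgoing* wire, which overlaps $P_i$ and then $U_T$;
- an *incoming* wire, which overlaps $V_T$ and then $P_i$.

Each overlap is a new vertex. On $P_i$, all outgoing overlaps precede all incoming ones, so the graph is acyclic. The other session 3 wires have no overlaps.

Let $a_i,o_i$ be the signals at the input and output of $P_i$. Let $x_T,v_T$ be those of $V_T$, and let $u_T$ be the output signal of $U_T$. Letters without subscripts denote whole families. Since $R_1=m$,
$$H(o_i|X_2,X_3)=1,\qquad H(o_i|X_1)=0. \tag{3}$$
We repeatedly use the following fact. If $Y$ is an edge signal and $Z$ is a function of $(Y,S)$, then
$$H(Y|Z,S)=H(Y|S)-H(Z|S)\le1-H(Z|S). \tag{4}$$

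Fix $(i,T)$. Let $Y,W$ be the signals at the first and second overlap of its outgoing wire, and let $W^-$ be the signal preceding $W$ on $U_T$. Define $\tilde Y,\tilde W$ likewise for the incoming wire, with $\tilde W^-$ preceding $\tilde W$ on $P_i$. Put
$$\epsilon_{iT}=1-H(W|W^-),\qquad \tilde\epsilon_{iT}=1-H(\tilde W|\tilde W^-),$$
$$\gamma_T=1-H(u_T|X_1,X_3),\qquad \tilde\gamma_T=1-H(v_T|X_1,X_3)=1-H(v_T|X_3).$$
Write $L=k_3-R_3$ and $\Delta=2N-R_2=12d$.

Give $t_3$ the messages $X_1,X_2$ and the signal preceding the first incoming overlap on each $P_i$. The chain rule along the wires $U_T$ and $P_i$ then gives the first bound below. Decoding at $t_2$ gives the second:
$$\sum_{(i,T)}(\epsilon_{iT}+\tilde\epsilon_{iT})\le L+m,\qquad \sum_T(\gamma_T+\tilde\gamma_T)\le\Delta. \tag{5}$$

We claim that
$$H\big(a_i\,\big|\,u_T,(a_j)_{j\in T\setminus\{i\}},X_2,X_3\big)\le\gamma_T+\epsilon_{iT}, \tag{6}$$
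$$H\big(x_T\,\big|\,(x_{T'})_{T'\ni i,\,T'\ne T},X_1,X_3\big)\le\tilde\gamma_T+\tilde\epsilon_{iT}. \tag{7}$$

For (6), let $S$ be the signals that session 3 wires bring to $U_T$ after $W$. They are functions of $(X_1,X_3)$. The conditioning in (6) determines $S$ and $W^-$. By (3) and (4),
$$H(W|u_T,S)\le\gamma_T,\quad H(Y|W,W^-)\le\epsilon_{iT},\quad H(a_i|o_i,X_2,X_3)=0 .$$
Since $o_i$ is a function of $(Y,X_2,X_3)$, (6) follows.

For (7), let $S$ be the signals that session 3 wires bring to $P_i$ after $\tilde W$. They are functions of $(X_2,X_3)$. The conditioning in (7) determines $S$, $\tilde W^-$ and $o_i$. By (3) and (4),
$$H(\tilde W|o_i,S)=0,\quad H(\tilde Y|\tilde W,\tilde W^-)\le\tilde\epsilon_{iT},\quad H(x_T|v_T,X_3)\le\tilde\gamma_T .$$
Since $v_T$ is a function of $(\tilde Y,X_3)$, (7) follows.

Take a uniformly random ordering $i_1,\dots,i_m$. For $p\le m-d$, choose a $d$-set $T_p$ uniformly subject to $i_p\in T_p\subseteq\{i_p,\dots,i_m\}$. The sets $T_p$ are distinct, and each pair $(i_p,T_p)$ is uniform over the $dN$ pairs. Let $E$ and $\tilde E$ be the sums of the right sides of (6) and (7) over these $m-d$ pairs.

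Reveal the $a_{i_p}$ in decreasing order of $p$. Then (6) gives $H(X_1|u,X_2,X_3)\le d+E$, so
$$H(u|X_2,X_3)\ge m-d-E .$$
Next reveal the $x_T$ whose sets were not chosen, followed by $x_{T_1},x_{T_2},\dots$. No set chosen after $T_p$ contains $i_p$, so (7) gives
$$H(x|X_3)=H(x|X_1,X_3)\le N-(m-d)+\tilde E .$$
Therefore
$$R_2\le I(X_2;u,v|X_3)\le N+H(x|X_3)-H(u|X_2,X_3)\le2N-2(m-d)+E+\tilde E .$$
Taking expectations and using (5),
$$12d\ge7d\Big(2-\frac{L+8d+12d^2}{dN}\Big).$$
Thus $L\ge2dN/7-d(12d+8)$. For $d\ge3$ we have $N\ge28(12d+8)$, since $N=2024$ when $d=3$ and $N\ge8^d$ in general. Hence $L\ge dN/4=k_1k_2/64$. ∎

## V. Network Coding for Multiple Unicast Sessions - Feasible Instances

### A. Code Assignment for Connectivity Level $[k_1~k_2]$

Write $A=M_{11}$, $B=M_{12}$, $C=M_{21}$ and $D=M_{22}$. For arbitrary matrices of these sizes the loss can be $2k_1$. We show that it is smaller on an overlap graph, using the following known theorem.

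**Theorem 6** (Iwata and Murota [11]; see also [12, Sec. 2]). Let $\mathbb F$ be a field. Consider a block matrix $(A_{\alpha\beta}x_{\alpha\beta})$, where the $A_{\alpha\beta}$ are $2\times2$ matrices over $\mathbb F$ and the $x_{\alpha\beta}$ are distinct indeterminates. Its kernel over $\mathbb F(x)$ has dimension
$$\max\Big\{\sum_\beta\dim L_\beta-\sum_\alpha\dim\sum_\beta A_{\alpha\beta}L_\beta\Big\},$$
where the maximum is over all choices of subspaces $L_\beta\subseteq\mathbb F^2$.

This is the min-max formula of those papers, with the subspaces on the row side chosen optimally for the given $L_\beta$.

**Lemma 7.** For a generic code on a two-session overlap graph,
$$\max(\operatorname{rank}B,\operatorname{rank}C)\le2\operatorname{rank}(BD^{-1}C).$$

*Proof.* Let $r=\operatorname{rank}(BD^{-1}C)$. Reversing all arcs replaces $(B,D,C)$ by $(C^{\top},D^{\top},B^{\top})$. It therefore suffices to prove $\operatorname{rank}C\le2r$. We express $r$ through a labeling of the vertices and then turn the labeling into a cut.

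*Step 1: the labeling.* Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the lines spanned by $(1,0)$, $(0,1)$ and $(1,-1)$. Prescribe $\Lambda_1$ at the inputs and outputs of session 1. Prescribe $\Lambda_2$ at the inputs of session 2 and $\Lambda_3$ at its outputs.

Consider unknown two-dimensional vectors $p_v$, one for each vertex. Require that $p_v$ lie on the prescribed line at each input and output. At each vertex $v$ other than an input, require
$$x_{vv}p_v+\sum_{w}x_{vw}p_w=0,$$
where $w$ runs over the distinct predecessors of $v$. Each line condition is a rank-one block times an indeterminate, so Theorem 6 applies to this system.

The ratios $-x_{vw}/x_{vv}$ form a generic code. The two coordinates of $p_v$ are the values at $v$ caused by a session 1 input vector $y_1$ and a session 2 input vector $y_2$. The output conditions read $By_2=0$ and $Cy_1+Dy_2=0$. So the kernel has dimension $k_1-r$.

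Take optimal subspaces $L_v$ in Theorem 6. For $v$ not an input, put
$$S_v=L_v+\sum_wL_w,\qquad d_v=\dim S_v-\dim L_v .$$
Suppose that $v$ has a prescribed line $\Lambda$. Then $L_v$ contributes $\dim(L_v\cap\Lambda)$ to the objective, apart from occurring in exactly one of the spaces $S_w$. Replacing $L_v$ by $L_v\cap\Lambda$, and then by $\Lambda$, does not decrease the objective. We may thus assume that each input and output is labeled by its prescribed line. Theorem 6 now gives $k_1-r=k_1+k_2-\sum_vd_v$, that is,
$$r=\sum_vd_v-k_2. \tag{8}$$

*Step 2: the cut.* Call a label, and its vertex, *low* if the label is $0$ or $\Lambda_2$, *high* if it is $\Lambda_3$ or $\mathbb F^2$, and *middle* otherwise. Let $\chi(v)$ count how many of the following hold:

1. $v$ is low and has a predecessor that is not low.
2. $v$ is high and its predecessor on a session 2 wire is middle.
3. $v$ is not high and its predecessor on a session 1 wire is high.

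Let $K$ consist of the vertices satisfying 1 or 2, together with the vertices at which a session 1 wire enters the high set. Session 1 wires start and end at middle vertices, so they enter the high set as often as they leave it. Hence $|K|\le\sum_v\chi(v)$.

A path from a session 1 input to a session 2 output starts at a middle vertex and ends at a high one. Its first vertex that is not middle belongs to $K$. So $K$ meets every such path, and
$$\operatorname{rank}C\le|K|\le\sum_v\chi(v). \tag{9}$$

*Step 3: counting along the session 2 wires.* Let $\pi(L)=0$ for $L\in\{0,\Lambda_3\}$, $\pi(L)=1$ for middle labels, and $\pi(L)=2$ for $L\in\{\Lambda_2,\mathbb F^2\}$. Suppose that $v$ follows $v'$ on a session 2 wire, and write $\pi'=\pi(L_{v'})$. We claim that
$$\chi(v)\le2d_v+\pi(L_v)-\pi'. \tag{10}$$

- $L_v=\mathbb F^2$. The right side is $2-\pi'$. Only condition 2 can hold, and it forces $\pi'=1$.
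- $L_v=\Lambda_3$. Again only condition 2 can hold. If $\pi'=0$, then $\chi(v)=0$. Otherwise $d_v=1$ and the right side is $2-\pi'$, as before.
- $L_v$ is middle. Only condition 3 can hold. If $d_v=0$, then $\chi(v)=0$ and $\pi'\le1$. If $d_v=1$, the right side is at least 1.
- $L_v=\Lambda_2$. If $d_v=0$, then $\chi(v)=0$ and the right side is nonnegative. If $d_v=1$, the right side is at least $2\ge\chi(v)$.
- $L_v=0$. If $d_v=0$, then $\chi(v)=\pi'=0$. If $d_v=2$, the right side is at least $2\ge\chi(v)$. If $d_v=1$, then $(\chi(v),\pi')$ is at most $(0,2)$, $(1,1)$ or $(2,0)$, according as $S_v$ is $\Lambda_2$, middle or $\Lambda_3$.

The only other vertices that can have $\chi(v)>0$ are the session 1 outputs, and there $\chi(v)\le d_v$. Along each session 2 wire the $\pi$ terms in (10) sum to $\pi(\Lambda_3)-\pi(\Lambda_2)=-2$. By (8),
$$\sum_v\chi(v)\le2\sum_vd_v-2k_2=2r .$$
Together with (9), this proves the lemma. ∎

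**Theorem 8.** For $k_1\le k_2$, the region $\mathcal R(k_1,k_2)$ is the set of nonnegative pairs satisfying (1). Each integer point of it is achieved by a scalar linear code.

*Proof.* The converse is Lemma 4. For achievability, take a generic code on $\Gamma$ and let $\ell=\ell(B,D,C)$. Both $B$ and $C$ have rank at most $k_1$, so Lemma 7 gives $\ell\le k_1+\lfloor k_1/2\rfloor$. Lemma 13 gives $\ell\le k_2$. Thus $\ell\le k_1+s$.

Let $0\le R_1\le k_1$ be an integer. By Lemma 14 (see Appendix), session 1 has a precoder and a decoder of dimension $R_1$ that leave session 2 a loss of at most $\max(R_1,\,\ell-2(k_1-R_1))$. Lemma 13 then gives session 2 a rate of at least
$$\min(k_2-R_1,\;k_1+k_2-s-2R_1).$$
The nonzero corners of (1) are $(k_1,0)$, $(k_1,k_2-k_1-s)$, $(k_1-s,k_2-k_1+s)$ and $(0,k_2)$. These are integer points, so time sharing gives the whole region. ∎

### B. Code Assignment for Connectivity Level $[1~2~k]$

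Let $P$ be the session 1 wire, with input $a$ and output $a'$. Let $Q_1,Q_2$ be the session 2 wires. Say that session $j\in\{2,3\}$ is *touched* if some $a-a'$ path in $\Gamma$, not necessarily $P$, meets one of its wires.

**Claim 9.** If session $j$ is touched, then $M_{1j}M_{jj}^{-1}M_{j1}\ne0$ for a generic code.

*Proof.* It suffices to exhibit one code with $M_{jj}$ invertible for which this holds. Keep only the wires of session $j$ and an $a-a'$ path $P'$ that meets them, with generic coefficients. Let $v$ be the last vertex of $P'$ on one of these wires, say $Q$. By acyclicity, $v$ is also the last vertex of $Q$ on $P'$. The values at $a'$ and at the output of $Q$ are both nonzero multiples of the value at $v$. So $[M_{11}~M_{1j}]$ is a multiple of a row of $[M_{j1}~M_{jj}]$. This gives $M_{1j}M_{jj}^{-1}M_{j1}=M_{11}\ne0$. ∎

**Lemma 10.** For $k\ge3$, every network with connectivity level $[1~2~k]$ supports the rates $(1,1,k-3)$ with a scalar linear code.

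*Proof.* If $P$ has no overlap vertex, route $X_1$ along it and apply Theorem 8 to the other two sessions. Otherwise at least one session is touched, and there are three cases.

In Cases 1 and 3 we first arrange that $t_1$ and $t_2$ obtain $X_1$ and $X_2$, apart from interference from session 3. Let the $2\times k$ matrix $B$ describe that interference. Let the $k\times2$ matrix $C$ describe the contribution of $X_1,X_2$ at $t_3$, and let $D=M_{33}$. By Lemma 13 it suffices to show that $D$ is invertible and $\ell(B,D,C)\le3$. The last inequality holds if $BD^{-1}C\ne0$ or $\operatorname{rank}B\le1$.

***Case 1: both sessions are touched.*** Use a generic code. By Claim 9, $\ell(M_{12},M_{22},M_{21})=1$. Lemma 13 gives a column $\xi$ and a row $u$ with $M_{12}\xi=0$, $uM_{21}=0$ and $uM_{22}\xi=1$. Source $s_2$ sends $\xi X_2$, and $t_2$ applies $u$. The $(1,1)$ entry of $BD^{-1}C$ is $M_{13}M_{33}^{-1}M_{31}$, which is nonzero by Claim 9.

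***Case 2: only session 3 is touched.*** The last overlap vertex $l$ of $P$ lies on a session 3 wire, which we number 1. Let $\mathcal A$ consist of the inputs and the vertices from which $a'$ can be reached. This set is closed under taking predecessors. Give generic coefficients to the arcs with head in $\mathcal A$.

Let $z_j$ be the value at the last vertex of $\mathcal A$ on the $j$-th session 3 wire. Define $y_1,y_2$ likewise on $Q_1,Q_2$. We have the following facts.

- The transfer matrices from the session 3 inputs to $(z_j)$, and from the session 2 inputs to $(y_i)$, are invertible.
- Every path to $a'$ from an overlap vertex passes through $l$. By acyclicity, $z_1$ is therefore the value at $l$. Its $X_1$ coefficient is nonzero, and it is forwarded to $t_1$.
- Neither $y_i$ has an $X_1$ component, because session 2 is not touched.

Let $s_2$ send $\xi X_2$, with $\xi\ne0$ chosen so that $z_1$ has no $X_2$ component. Some $y\in\{y_1,y_2\}$ has a nonzero $X_2$ coefficient. Let $Q$ be the remainder of its wire, and discard the remainder of the other wire.

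We reroute $Q$ as follows. Whenever it meets a session 3 wire, follow that wire to the last vertex it shares with $Q$, and resume along $Q$ from there. The new path visits distinct session 3 wires $j_1,\dots,j_t$, each in one segment, where $t\ge0$. Put $W_0=\alpha y$, and let the $i$-th segment carry
$$W_i=W_{i-1}+\beta_iz_{j_i}.$$
All other vertices outside $\mathcal A$ forward their values. Thus $t_2$ receives $W_t$, while $t_3$ receives $W_i$ on wire $j_i$ and $z_j$ on each unvisited wire $j$.

We choose the $\beta_i$ so that $W_t$ has no $X_1$ component. This can be done with all $\beta_i\ne0$, unless exactly one $z_{j_i}$ has an $X_1$ component. In that event, set this $\beta_i$ to zero and the others to one. Call the situation *exceptional* if a coefficient $\beta_i$ is set to zero and $j_i\ne1$.

Let $\mathcal Z$ be the $(k-1)$-dimensional space of session 3 input vectors that contribute nothing to $z_1$. When $\alpha=0$, the symbols at $t_3$ determine every $z_j$ except one whose coefficient was set to zero. So the map from $\mathcal Z$ to the symbols at $t_3$ has rank at least $k-1$, or at least $k-2$ in the exceptional situation. A generic $\alpha$ preserves this bound and makes the $X_2$ coefficient of $W_t$ nonzero.

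Restrict $s_3$ to the vectors in $\mathcal Z$ that contribute nothing to $W_t$. This lowers the rank by at most one. Now $z_1$ and $W_t$ are nonzero multiples of $X_1$ and $X_2$, so $t_1$ and $t_2$ decode.

Terminal $t_3$ knows $X_2$ if $t\ge1$, and it knows $X_1$ if wire 1 is unvisited. At least one of these holds. It subtracts the message that it knows and projects out the other, at a cost of at most one dimension. This leaves $k-3$ dimensions if the situation is not exceptional. In the exceptional situation $t\ge1$, and wire 1 is unvisited because $z_1$ has an $X_1$ component. Then $t_3$ knows both messages, and again $k-3$ dimensions remain.

***Case 3: only session 2 is touched.*** Let $f$ and $l$ be the first and last overlap vertices of $P$. Suppose first that they lie on the same wire $Q_i$. Route $X_1$ along $Q_i$ from $f$ to $l$, and discard the rest of $Q_i$. This path avoids the other session 2 wire and all session 3 wires. By Theorem 8 those wires support the rates $(1,k-1)$.

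We may therefore assume that $f\in Q_1$ and $l\in Q_2$. Let $g$ be the last vertex of $P$ on $Q_1$, and let $h\in Q_2$ be the next vertex of $P$. Reroute $P$ so that it follows $Q_1$ from $f$ to $g$ and $Q_2$ from $h$ to $l$. The new path meets no session 3 wire.

Call a vertex *early* if it precedes $f$ on $Q_1$ or $h$ on $Q_2$. Call it *late* if it follows $g$ on $Q_1$ or $l$ on $Q_2$. Every late vertex can be reached from $a$, and every early vertex can reach $a'$. Since session 3 is not touched, none of its wires visits a late vertex before an early one.

The graph thus splits into an early and a late overlap graph for sessions 2 and 3, with the session 3 outputs of the first feeding the second. Choose generic codes on these two parts, with transfer matrices
$$\begin{bmatrix}A_1&B_1\\C_1&D_1\end{bmatrix}\quad\text{and}\quad\begin{bmatrix}A_2&B_2\\C_2&D_2\end{bmatrix}.$$
Here $A_i$ is $2\times2$, $D_i$ is $k\times k$, and all four are invertible.

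Let $y_1,y_2$ be the session 2 outputs of the early part. Let $w=(w_1,w_2)$ have nonzero entries, and let $\varepsilon\ne0$. We send $X_1+\varepsilon w_1y_1$ from $f$ to $g$, and $X_1+\varepsilon w_1y_1+\varepsilon w_2y_2$ from $h$ to $l$. These two values are the session 2 inputs of the late part, and the second also goes to $t_1$. Put
$$J=\begin{bmatrix}w_1&0\\w_1&w_2\end{bmatrix},\qquad \xi=A_1^{-1}\begin{bmatrix}w_2\\-w_1\end{bmatrix},\qquad u=[1~\,{-1}]\,A_2^{-1}.$$
Source $s_2$ sends $\xi X_2$, and $t_2$ applies $u$. Apart from session 3 interference, $t_1$ obtains $X_1$ and $t_2$ obtains $\kappa X_2$, where
$$\kappa=u(B_2C_1+\varepsilon A_2JA_1)\xi=uB_2C_1\xi+\varepsilon w_1w_2 .$$
The rows of $B$ are $\varepsilon wB_1$ and $b=u(B_2D_1+\varepsilon A_2JB_1)$. The matrix $D$ and the second column $c$ of $C$ are
$$D=D_2D_1+\varepsilon C_2JB_1,\qquad c=(D_2C_1+\varepsilon C_2JA_1)\xi .$$
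For generic $\varepsilon$, we have $\kappa\ne0$ and $D$ is invertible. Let $E=B_1D_1^{-1}C_1$. There are three possibilities.

- *The early part has no overlap vertex.* Then $B_1=0$, so $\operatorname{rank}B\le1$.
- *$E=A_1$.* The vector $\zeta=D_1^{-1}C_1\xi$ satisfies $D_1\zeta=C_1\xi$ and $B_1\zeta=A_1\xi$. Hence $D\zeta=c$ and $bD^{-1}c=\kappa\ne0$.
- *The early part has an overlap vertex and $E\ne A_1$.* Its topologically first overlap vertex directly follows an input of each session. The columns of the early transfer matrix for these two inputs are proportional, so $E$ and $A_1$ agree in one column. Since $E\ne A_1$, the matrix $EA_1^{-1}$ is not scalar. Therefore $wE\xi=wEA_1^{-1}[w_2~\,{-w_1}]^{\top}$ is a nonzero polynomial in $w$. Choose $w$ generically. The rational function $wB_1D^{-1}c$ of $\varepsilon$ equals $wE\xi\ne0$ at $\varepsilon=0$. Hence $BD^{-1}C\ne0$ for generic $\varepsilon$.

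In each situation $\ell(B,D,C)\le3$, as required. ∎

**Theorem 11.** For $k\ge3$, the region $\mathcal R(1,2,k)$ consists of the nonnegative triples with
$$R_1\le1,\quad R_1+R_2\le2,\quad R_1+R_2+R_3\le k,\quad 2R_1+2R_2+R_3\le k+1 .$$

*Proof.* The first bound is a cut bound, and the others follow from Lemmas 2 and 4. Theorem 8 gives the points $(0,0,k)$, $(1,0,k-1)$, $(0,1,k-1)$ and $(0,2,k-3)$. Lemma 10 gives $(1,1,k-3)$.

Put $\rho=R_1+R_2$. If $\rho\le1$, the first three points with weights $1-\rho$, $R_1$, $R_2$ give $(R_1,R_2,k-\rho)$. If $1\le\rho\le2$, take $(1,0,k-1)$, $(0,1,k-1)$, $(1,1,k-3)$ and $(0,2,k-3)$ with weights
$$R_1(2-\rho),\quad(1-R_1)(2-\rho),\quad R_1(\rho-1),\quad(1-R_1)(\rho-1).$$
This gives $(R_1,R_2,k+1-2\rho)$. ∎

### C. Classification and Larger Numbers of Sessions

**Theorem 12.** Let $1\le k_1\le k_2\le k_3$. Every network with connectivity level $[k_1~k_2~k_3]$ supports the rates $(1,1,1)$ if and only if $k_2\ge2$ and $k_2+k_3\ge6$. Linear codes over at most two time units suffice, and scalar linear codes suffice when $k_3\ge4$.

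*Proof.* Under the stated condition the level is at least $[1~2~4]$ or at least $[1~3~3]$. The first case is Lemma 10. In the second, which is due to [1], we use the scalar code for $(1,2)\in\mathcal R(1,3)$ once with session 2 and once with session 3.

Conversely, Lemma 2 requires $(2,1)\in\mathcal R(k_2,k_3)$. By (1), this fails when $k_2=1$ and when $(k_2,k_3)$ is $(2,2)$ or $(2,3)$. ∎

By Lemma 2, sessions with equal connectivity affect the guaranteed region only through their total rate. Theorems 8 and 11 therefore determine $\mathcal R(k_1,\dots,k_n)$ for every $n$, whenever the $k_i$ take at most two values or all lie in $\{1,2,k\}$. One replaces each rate in those theorems by the total rate of the corresponding class.

For arbitrary levels, apply Lemma 13 to sessions $1,2,\dots,n$ in turn under a generic code. This guarantees any integer rates with $k_j\ge R_j+2\sum_{i<j}R_i$ for all $j$. At the levels of Theorem 5, the third session therefore loses less than $2k_2$ when $(R_1,R_2)=(k_1,k_2-2k_1)$. Theorem 8 allows $R_2$ to be raised by a further $k_1/2$, but the loss of the third session can then reach $k_1k_2/64$.

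## VI. Conclusions and Future Work

We have completed the classification of connectivity levels for three unit-rate sessions and found the exact guaranteed regions for $[k_1~k_2]$ and $[1~2~k]$. We have not determined $\mathcal R(k_1,k_2,k_3)$ for general triples of distinct values. Theorem 5 shows that any description of it must allow losses that grow faster than linearly in the connectivities. The complete unit-rate classification for four or more sessions also remains open.

## Appendix

**Lemma 13.** Let $D$ be an invertible $k\times k$ matrix, let $B$ have $k$ columns, and let $C$ have $k$ rows. Put $\ell=\ell(B,D,C)$. Then $\ell\le k$, and there are matrices $\Theta,U$ with $B\Theta=0$, $UC=0$ and $UD\Theta=I_{k-\ell}$.

*Proof.* The space $\ker B$ has dimension $k-\operatorname{rank}B$. Its intersection with $\operatorname{im}(D^{-1}C)$ has dimension $\operatorname{rank}C-\operatorname{rank}(BD^{-1}C)$. So the image of $D\ker B$ in $\mathbb F^k/\operatorname{im}C$ has dimension $k-\ell$. Choose the columns of $\Theta$ in $\ker B$ to give a basis of this image. Choose the rows of $U$ to be dual functionals on the quotient. ∎

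**Lemma 14.** Let $A$ and $D$ be invertible of sizes $m$ and $k$. Let $B$ be $m\times k$, let $C$ be $k\times m$, and let $0\le j\le m$. Over a sufficiently large field there are an $m\times j$ matrix $\Theta$ and a $j\times m$ matrix $U$ such that $UA\Theta$ is invertible and
$$\ell(UB,D,C\Theta)\le\max\big(j,\;\ell(B,D,C)-2(m-j)\big).$$

*Proof.* Replacing $B$ by $A^{-1}B$, we may assume $A=I$. Let $b,c,r$ be the ranks of $B$, $C$ and $BD^{-1}C$. Choose nonnegative integers $j_1\le m-c$ and $j_2\le m-b$ with $j_1+j_2=\min(j,2m-b-c)$. Take $j_1$ independent columns of $\Theta$ in $\ker C$, and $j_2$ independent rows of $U$ in the left kernel of $B$. Choose the remaining columns and rows generically.

Any two subspaces are coordinate subspaces in a common basis. Apply this to the span of the fixed columns and the annihilator of the fixed rows. The fixed columns and rows then involve at most $j_1+j_2\le j$ coordinates in all. Completing both within one set of $j$ coordinates makes $U\Theta$ invertible. Hence $U\Theta$ is invertible for the generic completion as well.

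We have $\operatorname{rank}C\Theta\le j-j_1$ and $\operatorname{rank}UB\le j-j_2$. If $j_1+j_2=j$, the loss is at most $j$. Otherwise $j_1=m-c$ and $j_2=m-b$. The generic rows and columns give
$$\operatorname{rank}(UBD^{-1}C\Theta)\ge\min(r,\,j-j_1,\,j-j_2).$$
The loss is then at most $\max(j,\,2j-j_1-j_2-r)$, and $2j-j_1-j_2-r=b+c-r-2(m-j)$. ∎
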